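\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\tPhi}{\widetilde{\Phi}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\up}[2]{{}^{#1}#2}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{vag}{Main Theorem, informally}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
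\newtheorem*{exmp}{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Isomorphisms of isotropic root graded groups]{A short proof of the isomorphism theorem for isotropic root graded groups over rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gvozdevsky extended the Borel--Tits theorem to isotropic root graded groups over commutative rings: under suitable hypotheses, every abstract isomorphism of elementary subgroups comes from an isomorphism of rings and an isomorphism of group schemes. We give a short proof. A first-order computation in the grading defined by a long root shows that the isomorphism determines a split torus in the target, and the rest is read off from the Lie algebra. Two hypotheses of the original theorem are not needed. The same proof shows that a homomorphism which is standard modulo every maximal ideal is standard.
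\end{abstract}

\maketitle

\section{Introduction}

By the Borel--Tits theorem \cite{BT}, the group of points of an isotropic absolutely simple adjoint group over an infinite field remembers both the field and the algebraic group. Apart from exceptions in characteristics $2$ and $3$, an abstract isomorphism between two such groups is composed of an isomorphism of fields and an isomorphism of algebraic groups.

Gvozdevsky \cite{Gv} carried this over to root graded groups of rank at least two over commutative rings with $1/2$. His argument solves two deformation problems. The first rests on a computation with thirteen sublemmas and on the description of root subgroups by commutator equations from \cite{VorD}. The second needs, in addition, a presentation of the classical Lie algebras and information about their central extensions and derivations. Our aim is a short proof of the same theorem. It involves one deformation problem and uses none of the results just mentioned. We know of no proof in this generality besides that of \cite{Gv}.

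\smallskip

Apart from the general theory of reductive group schemes \cite{SGA,Con}, we rely on the following results, which are also the starting point of \cite{Gv}.

$\bullet$ The case of fields, due to Borel and Tits \cite{BT} and, for finite fields, to Steinberg \cite{St}; see also \cite{GLS}.

$\bullet$ The construction of elementary subgroups by Petrov and Stavrova \cite{PS}, and their normal structure, due to Stavrova and Stepanov \cite{SS} and to Kulikova and Stavrova \cite{KS}.

\smallskip

Several ideas below come from earlier papers, although we quote no results from them.

$\bullet$ From \cite{Gv} we take the reduction to residue fields, the normalization of the involutions $h_\alpha$, and the first-order identity \eqref{comm}. We also take the device of showing that a smooth scheme with at most one point over each algebra has a point. That paper builds in turn on Bunina's work on Chevalley groups \cite{Bun}.

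$\bullet$ Voronetsky recovers the ground ring from the root subgroups in \cite{VorD}, where he also uses the non-degeneracy of commutators. In \cite{VorW} he proves that the square formula, a hypothesis in \cite{Gv}, always holds. We need only an easy case of it, Lemma~\ref{regular}(2).

$\bullet$ Klyachko \cite{Kl} reduces isomorphisms of Chevalley groups to isomorphisms of Lie rings, for instance over $\mathbb Q$-algebras. The use of the centroid to recover scalars is classical \cite[Ch.~X]{Jac}.

\smallskip

There are also related results in other directions.

$\bullet$ Bunina and Makadiya \cite{BM} classify the automorphisms of twisted Chevalley groups over rings, also by gluing uniquely determined local data. They allow ramified twists, for which exceptional automorphisms appear; these vanish for \'etale twists.

$\bullet$ Rigidity theorems for homomorphisms with standard reduction, similar to our Theorem~\ref{hom}, are proved for $\mathrm{SL}_n$ over complete local rings in \cite{Dor,EM}, and for triality groups with local target in \cite{BBM}.

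\begin{vag}
Let $G_1$ and $G_2$ be absolutely simple adjoint group schemes of isotropic rank at least $2$ over rings in which the relevant small primes are invertible. Suppose that $G_1$ is graded by a root system of rank at least $2$ and has Weyl elements for the long roots. Then, with one exception, every isomorphism of their elementary subgroups is induced by an isomorphism of rings and an isomorphism of group schemes.
\end{vag}

\begin{exmp}
Let $V$ be a non-degenerate quadratic module of constant rank at least $2$ over a ring with $1/2$. Let $G_1$ be the adjoint orthogonal group of the sum of $V$ and two hyperbolic planes. Weyl elements for the long roots come from the hyperbolic planes, so the theorem applies to every $V$. The hypotheses of \cite{Gv} for this grading ask for two orthogonal vectors in $V$ with invertible norms.
\end{exmp}

Section~\ref{notation} fixes the terminology, and Section~\ref{statement} contains the precise statements and an outline. General lemmas are collected in Section~\ref{aux}. Sections~\ref{fields} and~\ref{maximal} deal with residue fields. The first-order computation occupies Section~\ref{infinitesimal}, and Sections~\ref{scheme}--\ref{finale} finish the proof.

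\section{Definitions, conventions and notation}\label{notation}

\subsection*{Rings and groups}
Rings and algebras over them are commutative and unital. We write $\up{g}{h}=ghg^{-1}$. Square brackets always denote a Lie bracket. For submodules $A$ and $B$ of a Lie algebra, $[A,B]$ is the additive span of the brackets.

\subsection*{Root systems}
Root systems are irreducible and crystallographic, and may be non-reduced. We put $\pair{\beta}{\alpha}=2(\beta,\alpha)/(\alpha,\alpha)$. A root is \emph{long} if it has maximal length. The system $\mathsf B_2$ counts as type $\mathsf C$. We use the following standard facts.

The sum of two roots with negative inner product is a root or zero. The long roots span the ambient space. If $\alpha$ is long, then $|\pair{\beta}{\alpha}|\le1$ for all roots $\beta\ne\pm\alpha$. If the rank is at least $2$ and the type is not $\mathsf C$ or $\mathsf{BC}$, then for every long root $\alpha$ there is a long root $\alpha'$ with $\pair{\alpha}{\alpha'}=1$.

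\subsection*{Group schemes and standard homomorphisms}
A group scheme $G$ over $S$ is \emph{absolutely simple adjoint with absolute root system} $\tPhi$ if it is fppf locally isomorphic to the adjoint Chevalley--Demazure scheme of type $\tPhi$. We denote the absolute root elements of the latter by $x_\delta(t)$ and the root vectors of a Chevalley basis by $e_\delta$.

The Lie algebra $\g=\Lie(G)$ is a finitely generated projective $S$-module. The adjoint action of $G$ on it is faithful \cite[Proposition~3.3.8]{Con}, and we write it as $gv$. We put $\e=[\g,\g]$. For an ideal $I$, the kernel of $G(S)\to G(S/I)$ is denoted by $G(S,I)$. If $I^2=0$, there is a $G(S)$-equivariant isomorphism of groups $\exp\colon I\g\to G(S,I)$.

The \emph{isotropic rank} of $G$ is at least $2$ if $G$ contains $\mathbb G_m^2$. In this case the subgroup of $G(S)$ generated by the points of the unipotent radicals of two opposite proper parabolic subgroups does not depend on their choice \cite[Theorem~1]{PS}. It is the \emph{elementary subgroup} $E(S)$.

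Let $G_i$ be group schemes over $R_i$ as above. A homomorphism $E_1(R_1)\to G_2(R_2)$ is \emph{standard} if it is the restriction of $\Theta_{R_2}\circ\ph_*$ for a ring homomorphism $\ph\colon R_1\to R_2$ and an isomorphism of $R_2$-group schemes $\Theta\colon\up{\ph}{G_1}\to G_2$. Here $\up{\ph}{G_1}$ is the base change along $\ph$, and $\ph_*\colon G_1(R_1)\to\up{\ph}{G_1}(R_2)$ is the induced map.

\subsection*{Tori of type $u$}
A Tits index \cite{Ti} on $\tPhi$ specifies a group $\Gamma$ of diagram automorphisms and a $\Gamma$-stable set $J$ of simple roots. Let $u$ be the quotient map of the ambient space by the span of the simple roots outside $J$ and of the differences $\delta-\sigma\delta$, where $\delta$ is simple and $\sigma\in\Gamma$. Then $\Phi=u(\tPhi)\setminus\{0\}$ is a root system. Put $\tPhi_\beta=\tPhi\cap u^{-1}(\beta)$.

Let $T$ be the split torus over $\Z$ with character group $\Z\Phi$. A homomorphism $\lambda\colon T_S\to G$ is a \emph{torus of type $u$} if, after an fppf extension, $G$ can be identified with the Chevalley--Demazure scheme so that $\lambda$ is the map into the standard maximal torus dual to $u\colon\Z\tPhi\to\Z\Phi$. Over such an extension we call the pair $(G,\lambda)$ \emph{split}. In the language of \cite{Gv}, a torus of type $u$ is an isotropic pre-pinning whose corresponding map is $u$.

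Any homomorphism $T_S\to G$ factors \'etale locally through a split maximal torus (take one in its centralizer), and the resulting map of character groups is locally constant. Hence being of type $u$ is an open condition on the base.

A torus of type $u$ gives a grading $\g=\bigoplus_{\mu\in\Phi\cup\{0\}}\g_\mu$, in which $\g_\beta$ has constant rank $|\tPhi_\beta|$ for $\beta\in\Phi$. We set $\g_\mu=0$ for all other $\mu$. The components of $v\in\g$ are denoted by $v_\mu$, and $\mu$ is a \emph{weight of $v$} if $v_\mu\ne0$.

\subsection*{Root subgroups}
For $\beta\in\Phi$ there is a smooth closed subgroup $U_\beta\le G$ with Lie algebra $\g_\beta\oplus\g_{2\beta}$, compatible with base change. In the split case it is the product of the absolute root subgroups for $\tPhi_\beta\cup\tPhi_{2\beta}$. We put $U_{2\beta}=1$ if $2\beta\notin\Phi$. The groups $U_\beta(S)$ generate $E(S)$. The following properties are obtained from the split case by descent; see \cite{PS} and \cite[\S2]{VorW}.

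\begin{itemize}
\item[(U1)] There is a surjective homomorphism $\log\colon U_\beta(S)\to\g_\beta$ with kernel $U_{2\beta}(S)$. In the split case it sends $\prod x_\delta(t_\delta)$ to $\sum_{\delta\in\tPhi_\beta}t_\delta e_\delta$.
\item[(U2)] An element $x\in U_\beta(S)$ acts on $\g$ as $\sum_{i\ge0}x_{(i)}$, where $x_{(i)}\g_\mu\subseteq\g_{\mu+i\beta}$, $x_{(0)}=1$ and $x_{(1)}=\ad(\log x)$. For $s\in S$ there is an element $s\cdot x\in U_\beta(S)$ that acts as $\sum s^ix_{(i)}$, and $\log(s\cdot x)=s\log x$. For $t\in T(S)$ we have $\up{\lambda(t)}{x}=\beta(t)\cdot x$.
\item[(U3)] If $\beta+\gamma\notin\Phi\cup\{0\}$, then $U_\beta$ and $U_\gamma$ commute. If $\beta$ and $\gamma$ are linearly independent, $x\in U_\beta(S)$ and $y\in U_\gamma(S)$, then $\up{x}{y}$ is a product of elements of the groups $U_{i\beta+j\gamma}(S)$ with $i\ge0$ and $j\ge1$.
\end{itemize}

\subsection*{Long roots and Weyl elements}
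When a long root $\alpha$ is fixed, we call $\pair{\mu}{\alpha}$ the \emph{degree} of $\mu$. This gives a coarser grading
$$
\g=\g^{-2}\oplus\g^{-1}\oplus\g^0\oplus\g^1\oplus\g^2,\qquad \g^{\pm2}=\g_{\pm\alpha}.
$$
An element $b\in U_\alpha(S)$ is \emph{regular} if $\ad(\log b)\colon\g^{-1}\to\g^1$ is bijective.

Put $h_\alpha=\alpha^\vee(-1)\in T(\Z)$. The element $\lambda(h_\alpha)$ acts on $\g^k$ as $(-1)^k$, and it centralizes $U_\beta$ if $\beta$ has even degree. If $\beta$ has odd degree and $x\in U_\beta(S)$, then $\up{\lambda(h_\alpha)}{x}\,x\in U_{2\beta}(S)$ by (U1) and (U2).

A \emph{Weyl element} for $\alpha$ is an element of $U_\alpha(S)U_{-\alpha}(S)U_\alpha(S)$ that conjugates each subgroup scheme $U_\beta$ onto $U_{s_\alpha(\beta)}$.

\section{Statement of the results and outline of the proof}\label{statement}

\begin{thm}\label{main}
Let $G_1$ and $G_2$ be absolutely simple adjoint group schemes over non-zero rings $R_1$ and $R_2$, with absolute root systems $\tPhi_1$ and $\tPhi_2$. Assume that

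$\bullet$ $G_2$ has isotropic rank at least $2$;

$\bullet$ $G_1$ has a torus of type $u$, for a Tits index whose root system $\Phi$ has rank at least $2$, and there is a Weyl element for every long root of $\Phi$;

$\bullet$ $2\in R_1^*$ if $\tPhi_1$ is doubly laced, and $6\in R_1^*$ if $\tPhi_1=\mathsf G_2$;

$\bullet$ $2\in R_2^*$, and $6\in R_2^*$ if $\tPhi_2=\mathsf G_2$.

Let $\theta\colon E_1(R_1)\to E_2(R_2)$ be an isomorphism of abstract groups.
\begin{enumerate}
\item If $\tPhi_1\not\simeq\tPhi_2$, then $\tPhi_1=\mathsf A_3$, $\tPhi_2=\mathsf B_2$, every residue field of $R_1$ at a maximal ideal is $\F_2$, and every such residue field of $R_2$ is $\F_3$.
\item If $\tPhi_1\simeq\tPhi_2$, then $\theta$ is the restriction of $\Theta_{R_2}\circ\ph_*$ for a ring isomorphism $\ph\colon R_1\to R_2$ and an isomorphism of $R_2$-group schemes $\Theta\colon\up{\ph}{G_1}\to G_2$.
\end{enumerate}
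\end{thm}

\begin{rem}
This contains \cite[Theorem~3.1]{Gv}. That theorem assumes, in addition, Weyl elements for all roots, the square formula (its condition (c)), and the commutation of certain factors of Weyl elements (its condition (d)).
\end{rem}

Call a ring \emph{good} for $\tPhi$ if $2$ is invertible in it, and so is $3$ when $\tPhi=\mathsf G_2$. The non-zero Cartan integers and structure constants of $\tPhi$ are units in a good ring. Item (2) will follow from a statement about homomorphisms.

\begin{thm}\label{hom}
Let $G_1$ and $G_2$ be absolutely simple adjoint group schemes with the same absolute root system over good rings $R_1$ and $R_2$. Suppose that $G_1$ satisfies the second assumption of Theorem~\ref{main}. Let $\theta\colon E_1(R_1)\to G_2(R_2)$ be a homomorphism whose reduction modulo every maximal ideal of $R_2$ is standard. Then $\theta$ is standard.
\end{thm}

The normal structure theorem and the case of fields give item (1) and reduce item (2) to Theorem~\ref{hom}. To prove the latter, we look for a torus of type $u$ in $G_2$ such that $\theta$ maps root subgroups into root subgroups. Such a torus exists over residue fields by hypothesis. It lifts along square-zero ideals (Section~\ref{infinitesimal}) and is unique, so it exists over $R_2$ (Section~\ref{scheme}).

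The maps induced by $\theta$ on the root spaces then extend to a homomorphism of Lie rings $\tau$. The centroid gives $\ph$ (Section~\ref{rings}), and conjugation by $\tau$ gives $\Theta$ (Section~\ref{isom}).

\section{Auxiliary lemmas}\label{aux}

In this section $S$ is a good ring, $G$ is a group scheme over $S$ with a torus $\lambda$ of type $u$, and $\Phi$ has rank at least $2$.

\subsection*{Roots and brackets}

\begin{lem}\label{outside}
Let $\Psi$ be a root system, $H$ a proper subspace of its ambient space, and $\beta\in\Psi\cap H$. Then some $\gamma\in\Psi\setminus H$ is not orthogonal to $\beta$, and $\beta$ is a sum of two roots from $\Psi\setminus H$.
\end{lem}
\begin{proof}
The span of $\Psi\setminus H$ is stable under the reflections in roots from $H$, because they preserve $H$. It is stable under the other reflections because it contains their roots. By irreducibility it is the whole space, so $\gamma$ exists. We may assume $(\beta,\gamma)>0$, and then $\beta=\gamma+(\beta-\gamma)$.
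\end{proof}

\begin{lem}\label{brackets}
Let $\beta,\gamma\in\Phi$ and $\beta+\gamma\in\Phi\cup\{0\}$.
\begin{enumerate}
\item If $v\in\g_\gamma$ and $[\g_\beta,v]=0$, then $v=0$.
\item If $\beta+\gamma\ne0$, then $[\g_\beta,\g_\gamma]=\g_{\beta+\gamma}$.
\end{enumerate}
\end{lem}
\begin{proof}
We claim that for each $\delta\in\tPhi_\gamma$ there is $\eta\in\tPhi_\beta$ with $\delta+\eta\in\tPhi\cup\{0\}$. Let $W_0$ be generated by $\Gamma$ and the reflections in the simple roots outside $J$. The space of $W_0$-fixed vectors is $(\ker u)^\perp$. In this proof we regard $u$ as the orthogonal projection onto that space, and compute inner products there.

For $\mu\in\Phi$, the sum of the roots in $\tPhi_\mu$ is fixed by $W_0$, so it equals $|\tPhi_\mu|\,\mu$. Its inner product with $\delta$ is $|\tPhi_\mu|\,(\gamma,\mu)$. If $(\gamma,\beta)<0$, we therefore find $\eta\in\tPhi_\beta$ with $(\delta,\eta)<0$. Otherwise $(\gamma,\beta+\gamma)>0$, so we find $\zeta\in\tPhi_{\beta+\gamma}$ with $(\delta,\zeta)>0$ and take $\eta=\zeta-\delta$. This proves the claim.

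Both assertions can be checked in the split case. In (1) write $v=\sum t_\delta e_\delta$ and choose $\eta$ for a given $\delta$. Then $t_\delta[e_\eta,e_\delta]=0$. Either $[e_\eta,e_\delta]$ is a unit multiple of $e_{\eta+\delta}$, or $\eta=-\delta$ and $[[e_\eta,e_\delta],e_\eta]=2e_\eta$. In both cases $t_\delta=0$.

For (2), apply the claim to the roots $-\beta$ and $\beta+\gamma$. It shows that every $\zeta\in\tPhi_{\beta+\gamma}$ is the sum of a root from $\tPhi_\beta$ and a root from $\tPhi_\gamma$. Hence $e_\zeta\in[\g_\beta,\g_\gamma]$.
\end{proof}

\begin{lem}\label{fixed}
Let $Y\subseteq U_\beta(S)$ be a set whose logarithms span $\g_\beta$. If $v\in\g$ is fixed by $Y$, then $(\mu,\beta)\ge0$ for every weight $\mu$ of $v$.
\end{lem}
\begin{proof}
Take a weight $\mu$ of $v$ with $(\mu,\beta)$ minimal. For $y\in Y$, the component of $yv-v$ of weight $\mu+\beta$ is $[\log y,v_\mu]$. So $[\g_\beta,v_\mu]=0$, and Lemma~\ref{brackets}(1) excludes $(\mu,\beta)<0$.
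\end{proof}

\subsection*{The derived algebra and the elementary subgroup}

\begin{lem}\label{derived}
\begin{enumerate}
\item For any proper subspace $H$, the Lie ring $\e$ is generated by the $\g_\beta$ with $\beta\in\Phi\setminus H$. For a long root $\alpha$, we have $\g_\alpha=[\g^1,\g^1]$, and $\e$ is generated by $\g^1$ and $\g^{-1}$.
\item The centralizers of $\e$ in $\g$ and in $G(S)$ are trivial.
\item An $S$-linear map $f\colon\e\to\e$ commuting with $\ad\e$ is multiplication by a unique element of $S$.
\end{enumerate}
\end{lem}
\begin{proof}
The formation of $\e$ commutes with flat base change, so we may assume that the pair is split. (The scalar in (3) descends because it is unique.) Then $\e$ is generated as an algebra by the $e_\delta$.

(1) By Lemma~\ref{outside} for $\tPhi$ and $\ker u$, the $\g_\beta$ with $\beta\in\Phi$ generate $\e$. By Lemma~\ref{outside} for $\Phi$ and Lemma~\ref{brackets}(2), those with $\beta\notin H$ suffice. A long root $\alpha$ is a sum of two roots outside $\R\alpha$, and both must have degree $1$. Hence $\g_\alpha=[\g^1,\g^1]$, and likewise $\g_{-\alpha}=[\g^{-1},\g^{-1}]$. Now take $H=\alpha^\perp$.

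(2) Let $v\in\g$ centralize $\e$. Bracketing with $e_{-\delta}$ shows that the coefficient of $e_\delta$ in $v$ is zero. So $v$ lies in the Lie algebra of the maximal torus and is killed by all roots. The roots generate the character group, so $v=0$. If $g\in G(S)$ acts trivially on the ideal $\e$, then $[gv-v,v']=g[v,v']-[v,v']=0$ for all $v\in\g$ and $v'\in\e$. Thus $g$ acts trivially on $\g$, and $g=1$.

(3) Let $\delta\in\tPhi$ be long. Then $\ad(e_\delta)^2$ maps $\g$ into $Se_\delta$ and sends $e_{-\delta}$ to $-2e_\delta$. Hence $f(e_\delta)=se_\delta$ for a unique $s\in S$. The kernel of $f-s$ is an ideal of $\e$. If it contains $e_\eta$, then it contains $[[e_\eta,e_{-\eta}],e_\zeta]=\pair{\zeta}{\eta}e_\zeta$, and hence $e_\zeta$ whenever $(\zeta,\eta)\ne0$. By irreducibility it contains all root vectors, so $f=s$.
\end{proof}

\begin{lem}\label{sheaf}
Every element of $G(S)$ belongs to $E(S')$ for some fppf extension $S'$ of $S$.
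\end{lem}
\begin{proof}
Assume that the pair is split. If $u(\delta)\ne0$, then $x_\delta(t)$ is elementary. If $u(\delta)=0$, Lemma~\ref{outside} gives a root $\eta$ with $u(\eta)\ne0$ and $u(s_\eta\delta)\ne0$. The element $x_\eta(1)x_{-\eta}(-1)x_\eta(1)$ conjugates $x_\delta(t)$ to $x_{s_\eta\delta}(\pm t)$, so $x_\delta(t)$ is again elementary. Therefore the values of all coroots are elementary too.

The coroots generate the maximal torus as an fppf sheaf. So the assertion holds for points of the big cell $\Omega$, and it remains to note that the multiplication $\Omega\times\Omega\to G$ is smooth and surjective.
\end{proof}

\subsection*{Regular elements}

\begin{lem}\label{regular}
Let $\alpha$ be a long root.
\begin{enumerate}
\item If $b\in U_\alpha(S)$ is regular, then the operator $(b-1)^2=\ad(\log b)^2$ kills $\g^k$ for $k>-2$ and maps $\g_{-\alpha}$ bijectively onto $\g_\alpha$.
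\item Let $w=aba'$ be a Weyl element for $-\alpha$, with $a,a'\in U_{-\alpha}(S)$ and $b\in U_\alpha(S)$. Then $b$ is regular and $w^2=\lambda(h_\alpha)$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $B=\ad(\log b)$.

(1) The equality $(b-1)^2=B^2$ and the vanishing follow by counting degrees. For $p,q\in\g^{-1}$ we have $B^2[p,q]=2[Bp,Bq]$. So $B^2$ maps $\g_{-\alpha}$ onto $[\g^1,\g^1]=\g_\alpha$. These are projective modules of the same rank, so the map is bijective.

(2) The element $w$ commutes with $\lambda(h_\alpha)$ and maps $\Lie(U_\beta)$ onto $\Lie(U_{s_\alpha(\beta)})$. Hence it interchanges $\g^{-1}$ and $\g^1$. On $\g^{-1}\oplus\g^1$ it acts as
$$
\begin{pmatrix}1&A\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\B&1\end{pmatrix}
\begin{pmatrix}1&A'\\0&1\end{pmatrix}
=\begin{pmatrix}1+AB&A+A'+ABA'\\B&1+BA'\end{pmatrix}.
$$
The diagonal entries vanish, so $B$ is invertible and $A=A'=-B^{-1}$. Thus $w^2$ acts on $\g^{-1}\oplus\g^1$ as $-1$. By Lemma~\ref{derived}(1) and (2), $w^2=\lambda(h_\alpha)$.
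\end{proof}

\subsection*{Extending maps of root spaces}

The computations with the Jacobi identity in the next proof resemble those in \cite[Lemma~4.8]{Gv}, but no presentation of the Lie algebra is needed.

\begin{lem}\label{extend}
Let $G'$ be a second group scheme with a torus of type $u$, over a good ring $S'$. Let $\tau\colon\g_\gamma\to\g'_\gamma$, for $\gamma\in\Phi$, be additive maps whose images span $\g'_\gamma$ over $S'$. Suppose that $\tau[v,v']=[\tau v,\tau v']$ whenever $v$ and $v'$ belong to the spaces of linearly independent roots. Then $\tau$ extends to a homomorphism of Lie rings $\e\to\e'$.
\end{lem}
\begin{proof}
For $\gamma\in\Phi$, let $\kk_\gamma\subseteq\e\times\e'$ be the graph of $\tau$ on $\g_\gamma$. Put $\kk_0=\sum_\beta[\kk_\beta,\kk_{-\beta}]$, and $\kk_\mu=0$ for $\mu\notin\Phi\cup\{0\}$. By Lemma~\ref{brackets}(2), $[\kk_\beta,\kk_\gamma]=\kk_{\beta+\gamma}$ for independent roots $\beta$ and $\gamma$. By Lemma~\ref{outside}, every $\gamma\in\Phi$ is a sum of roots $\gamma',\gamma''\notin\R\gamma$, and so $\kk_\gamma=[\kk_{\gamma'},\kk_{\gamma''}]$.

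If $\beta\in\R\gamma$ and $\beta+\gamma\ne0$, the Jacobi identity gives
$$
[\kk_\beta,\kk_\gamma]\subseteq[\kk_{\beta+\gamma'},\kk_{\gamma''}]+[\kk_{\gamma'},\kk_{\beta+\gamma''}]\subseteq\kk_{\beta+\gamma},
$$
since both pairs in the middle are independent. The Jacobi identity also shows that $[\kk_\beta,\kk_{-\beta}]$ normalizes $\kk_\gamma$ when $\gamma\notin\R\beta$. When $\gamma\in\R\beta$ it normalizes $\kk_{\gamma'}$ and $\kk_{\gamma''}$, and hence again $\kk_\gamma$. So $\kk=\sum_\mu\kk_\mu$ is a Lie subring, and it projects onto $\e$.

An element of $\kk$ with zero first coordinate lies in $\kk_0$; call it $(0,a)$. It normalizes the graphs $\kk_\gamma$, so $[a,\tau v]=0$ for all $v\in\g_\gamma$. Then $a=0$ by Lemma~\ref{derived}. Thus $\kk$ is the graph of the required homomorphism.
\end{proof}

\section{The case of fields}\label{fields}

The following statement is known.

\begin{prop}\label{BT}
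Suppose that $R_1$ and $R_2$ in Theorem~\ref{main} are fields. Then either $\theta$ is standard, with $\ph$ an isomorphism of fields, or $G_1$ has type ${}^2\mathsf A_3$ over $\F_2$ and $G_2$ has type $\mathsf B_2$ over $\F_3$.
\end{prop}
\begin{proof}
The fields are both infinite or both finite. For infinite fields, \cite[Theorem (A) and 8.11]{BT} writes $\theta$ as an isomorphism of fields followed by a special isogeny. A special isogeny of adjoint groups is an isomorphism, except possibly in characteristic $2$, or for type $\mathsf G_2$ in characteristic $3$. Both cases are excluded.

For finite fields, the groups are finite simple groups of Lie type of relative rank at least $2$, and the second has odd characteristic. By the list of coincidences \cite[Theorem~2.2.10]{GLS}, they have the same type and the same field, except for ${}^2\mathsf A_3(2)\simeq\mathsf B_2(3)$. Every automorphism of such a group is a product of inner, diagonal, field and graph automorphisms (\cite{St}, \cite[Theorem~2.5.1]{GLS}). All of these are standard outside the two excluded cases.
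\end{proof}

\section{Maximal ideals and item (1) of Theorem~\ref{main}}\label{maximal}

Here we work under the assumptions of Theorem~\ref{main} and follow \cite[\S6]{Gv}.

Let $G$ over $R$ be either of the two group schemes. By \cite[Theorem~1.1]{SS}, a proper normal subgroup of $E(R)$ maps into the center of $G(R/\mathfrak q)$ for some proper ideal $\mathfrak q$. That center is trivial by \cite[Theorem~1]{KS}. So every proper normal subgroup lies in $E(R)\cap G(R,\m)$ for some maximal ideal $\m$.

Applied over a residue field, this shows that $E(R/\m)$ is simple. The map $E(R)\to E(R/\m)$ is surjective, because points of unipotent radicals lift. Hence the groups $E(R)\cap G(R,\m)$ are exactly the maximal proper normal subgroups of $E(R)$. The isomorphism $\theta$ matches these subgroups, which proves the following.

\begin{lem}\label{pairs}
Every maximal ideal of $R_1$ or of $R_2$ belongs to a pair of maximal ideals $(\m_1,\m_2)$ for which $\theta$ induces an isomorphism $E_1(R_1/\m_1)\to E_2(R_2/\m_2)$.
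\end{lem}

If $\tPhi_1\not\simeq\tPhi_2$, none of these isomorphisms is standard. So each of them falls under the exception in Proposition~\ref{BT}. This proves item (1).

\section{Infinitesimal adjustment of root elements}\label{infinitesimal}

In Sections~\ref{infinitesimal}--\ref{isom} the assumptions of Theorem~\ref{hom} are in force. Objects attached to $G_1$ and its torus $\lambda_1$ carry the superscript $(1)$.

By Lemma~\ref{regular}(2), for every long root $\alpha$ the element $h^{(1)}_\alpha=\lambda_1(h_\alpha)$ belongs to $E_1(R_1)$, and there is a regular element $b_\alpha\in U^{(1)}_\alpha(R_1)$. We fix the $b_\alpha$ once and for all.

A \emph{test family} is a family $X$ of finite sets $X_\beta\subseteq U^{(1)}_\beta(R_1)$, $\beta\in\Phi$, such that

$\bullet$ the logarithms of the elements of $X_\beta$ span $\g^{(1)}_\beta$;

$\bullet$ $b_\alpha\in X_\alpha$ for every long root $\alpha$;

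$\bullet$ if $2\beta\in\Phi$ and $x\in X_\beta$, then $\up{h}{x}\,x\in X_{2\beta}$, where $h=h^{(1)}_{2\beta}$.

\noindent Any element of $U^{(1)}_\beta(R_1)$ can be included in the set $X_\beta$ of some test family.

\begin{defn}
Fix a test family $X$. Let $S$ be an $R_2$-algebra and $\rho\colon E_1(R_1)\to G_2(S)$ a homomorphism. A homomorphism $\lambda\colon T_S\to(G_2)_S$ is \emph{adapted} to $\rho$ if
\begin{itemize}
\item[(A1)] $\lambda$ is a torus of type $u$;
\item[(A2)] $\rho(h^{(1)}_\alpha)=\lambda(h_\alpha)$ for all long roots $\alpha$;
\item[(A3)] $\rho(X_\beta)\subseteq U_\beta(S)$ for all $\beta\in\Phi$;
\item[(A4)] the logarithms of the elements of $\rho(X_\beta)$ span $\g_\beta$, and all $\rho(b_\alpha)$ are regular.
\end{itemize}
Here and in the rest of this section, $U_\beta$ and $\g_\beta$ refer to $(G_2)_S$ and $\lambda$.
\end{defn}

\begin{prop}\label{lift}
Let $I$ be an ideal of $S$ with $I^2=0$, and suppose that $\lambda$ is adapted to $\rho$ modulo $I$. Then $\lambda$ is adapted to a conjugate of $\rho$ by an element of $G_2(S,I)$.
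\end{prop}

\begin{proof}
Condition (A1) is open, so it holds over $S$. For the same reason (A4) will hold as soon as (A3) does.

The $h_\alpha$ generate a finite $2$-group $D\le T(\Z)$. The homomorphisms $\rho\lambda_1$ and $\lambda$ from $D$ to $G_2(S)$ agree modulo $I$, so they differ by a cocycle with values in $I\g$. Since $2\in S^*$, we have $H^1(D,I\g)=0$. After conjugating $\rho$, we may therefore assume (A2).

As $U_\beta$ is smooth, for $x\in X_\beta$ there is a unique decomposition
$$
\rho(x)=\exp(c(x))\,\tilde x,\qquad \tilde x\in U_\beta(S),\quad c(x)\in I\g,\quad c(x)_\beta=c(x)_{2\beta}=0.
$$
(We regard the sets $X_\beta$ as disjoint.) Put $\dot x=\log\tilde x$. Since $I$ is nilpotent, the $\dot x$ span $\g_\beta$ and the $\tilde b_\alpha$ are regular. Our task is to make all $c(x)$ vanish. We use two consequences of the relations in $E_1(R_1)$.

First, let $x\in X_\beta$ and $y\in X_\gamma$, where $\beta+\gamma\notin\Phi\cup\{0\}$. Then $x$ commutes with $y$, and $\tilde x$ commutes with $\tilde y$. Comparing $\rho(xy)$ with $\rho(yx)$ gives
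\begin{equation}\label{comm}
(\tilde x-1)\,c(y)=(\tilde y-1)\,c(x).
\end{equation}
This applies in particular when $\beta$ is long and $(\beta,\gamma)\ge0$.

Second, we have a parity rule.
\begin{itemize}
\item[(P)] \emph{Let $x\in X_\beta$, and let $\alpha$ be a long root with $\pair{\beta}{\alpha}=1$. If $2\beta\in\Phi$, assume that $c$ vanishes on $X_{2\beta}$. If $\mu$ is a weight of $c(x)$ with $(\mu,\beta)$ minimal, then $\pair{\mu}{\alpha}$ is odd.}
\end{itemize}
Indeed, let $x'$ be the conjugate of $x$ by $h^{(1)}_\alpha$. If $2\beta\notin\Phi$, then $x'x=1$. Otherwise $\alpha=2\beta$ and $x'x\in X_{2\beta}$. In both cases $\rho(x'x)\in U_\beta(S)$. With $h=\lambda(h_\alpha)$ and $y=\up{h}{\tilde x}\in U_\beta(S)$, we have
$$
\rho(x'x)=\exp\bigl(h\,c(x)+y\,c(x)\bigr)\,y\tilde x.
$$
So $h\,c(x)+y\,c(x)\in\g_\beta\oplus\g_{2\beta}$. Its component of weight $\mu$ must vanish, and that component equals $\bigl((-1)^{\pair{\mu}{\alpha}}+1\bigr)c(x)_\mu$. This proves (P).

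\medskip

\noindent\underline{Step 1.} \emph{Let $\alpha$ be a long root and $z\in X_\alpha$. Then $c(z)$ lies in $\g_0$ and commutes with $\g_\beta$ for all $\beta\perp\alpha$. Moreover, $c(y)_{-\alpha}=0$ whenever $y\in X_\beta$ and $(\beta,\alpha)\ge0$.}

\smallskip

Degrees are taken with respect to $\alpha$. Both $\rho(z)$ and $\tilde z$ commute with $\lambda(h_\alpha)$, so $c(z)\in\g^{-2}\oplus\g^0$. Choose a root $\beta$ of degree $1$ and let $y\in X_\beta$. In the equality
\begin{equation}\label{long}
(\tilde y-1)\,c(z)=(\tilde z-1)\,c(y)
\end{equation}
the right side has no component of degree $-1$. Hence $[\dot y,c(z)_{-\alpha}]=0$ for all such $y$, and $c(z)_{-\alpha}=0$ by Lemma~\ref{brackets}(1). Thus $c(z)\in\g^0$ for all $z\in X_\alpha$.

Now let $\beta$ be any root of non-negative degree and $y\in X_\beta$. Put $b=b_\alpha$, and apply $\tilde b-1$ to \eqref{long} with $z=b$. We get
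$$
(\tilde b-1)^2c(y)=(\tilde y-1)(\tilde b-1)c(b)\in(\tilde y-1)\g_\alpha=0.
$$
By Lemma~\ref{regular}(1), $c(y)_{-\alpha}=0$.

Finally, let $\beta\perp\alpha$. The left side of \eqref{long} has degree $0$, while the right side now has only components of positive degree. So both vanish, and $c(z)$ is fixed by $\tilde y$. If $c(z)$ had a weight $\mu\ne0$, then $\mu\perp\alpha$, and $\beta=-\mu$ would contradict Lemma~\ref{fixed}. So $c(z)\in\g_0$. The component of weight $\beta$ in $(\tilde y-1)c(z)=0$ then gives $[\dot y,c(z)]=0$.

\medskip

\noindent\underline{Step 2.} \emph{After a further conjugation preserving \textup{(A2)}, $c$ vanishes on $X_\alpha$ for all long roots $\alpha$.}

\smallskip

If $\Phi$ is not of type $\mathsf C$ or $\mathsf{BC}$, there is a long root $\alpha'$ with $\pair{\alpha}{\alpha'}=1$. By (P), zero cannot be the only weight of $c(z)$. So $c(z)=0$ by Step 1.

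Let $\Phi$ be of type $\mathsf C$ or $\mathsf{BC}$, and choose the usual coordinates so that $\alpha=2\eps_1$. Conjugate $\rho$ by $\exp(v)$, where $v\in I\g_{-\alpha}$. This preserves (A2), because $\pair{\alpha}{\alpha'}$ is even for every long root $\alpha'$. It also leaves $\rho(X_{\alpha'})$ unchanged for long $\alpha'\ne\alpha$, so we may treat the long roots one at a time. For $b=b_\alpha$ it replaces $c(b)$ by $c(b)-[\dot b,v]$. By Lemma~\ref{regular}(1) we can choose $v$ so that afterwards the element $a=c(b)$ satisfies $[\dot b,a]=0$. Step 1 applies to the new $\rho$ as well.

Put $\beta=\eps_1+\eps_2$, and for $y\in X_\beta$ put $f(y)=c(y)_{\beta-\alpha}$. Let $z\in X_\alpha$ and $y,y'\in X_\beta$. Take the component of weight $\beta$ in \eqref{long}, and the component of weight $2\beta-\alpha$ in \eqref{comm} for $y$ and $y'$. Since $c(y)_{-\alpha}=c(y')_{-\alpha}=0$, we obtain
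\begin{equation}\label{two}
[\dot y,c(z)]=[\dot z,f(y)],\qquad [\dot y,f(y')]=[\dot y',f(y)].
\end{equation}

By regularity there is $p\in\g_{\beta-\alpha}$ with $[\dot b,p]=\dot y$. Then $[\dot b,[p,a]]=[\dot y,a]=[\dot b,f(y)]$, and so $[p,a]=f(y)$. Next, $[f(y'),p]=0$, because $2(\beta-\alpha)$ is not a root. Applying $\ad\dot b$ to this equality and using \eqref{two}, we get
$$
[[\dot y',a],p]=[[\dot b,f(y')],p]=[\dot y,f(y')].
$$
The element $[\dot y',p]$ has weight $2\eps_2\perp\alpha$, so it commutes with $a$ by Step 1. Therefore
$$
0=[[\dot y',p],a]=[[\dot y',a],p]+[\dot y',[p,a]]=[\dot y,f(y')]+[\dot y',f(y)]=2[\dot y',f(y)].
$$
This holds for all $y'$, and $\beta+(\beta-\alpha)$ is a root. Hence $f(y)=0$ by Lemma~\ref{brackets}(1).

By \eqref{two}, each $c(z)$ now commutes with $\g_\beta$. Let $\Psi$ be the set of roots $\gamma$ with $[\g_\gamma,c(z)]=0$. By Lemma~\ref{brackets}(2), a root that is a sum of two members of $\Psi$ belongs to $\Psi$. This set contains $\eps_1+\eps_2$ and all roots orthogonal to $\eps_1$, so it contains $\eps_1-\eps_2$ and $2\eps_1$. In particular $c(z)$ commutes with $\dot b$. As $\ad\dot b$ maps $\g_{\eps_2-\eps_1}$ injectively into $\g_\beta$, it follows that $\eps_2-\eps_1\in\Psi$. So $\Psi$ contains the simple roots and their negatives, and $\Psi=\Phi$. By Lemma~\ref{derived}, $c(z)=0$.

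\medskip

\noindent\underline{Step 3.} \emph{Now $c$ vanishes on $X_\beta$ for all the remaining roots $\beta$.}

\smallskip

Suppose that $x\in X_\beta$ and $c(x)\ne0$. Take a weight $\mu$ of $c(x)$ with $(\mu,\beta)$ minimal. Let $\alpha$ be a long root with $\pair{\beta}{\alpha}\ge0$; this number is $0$ or $1$. By \eqref{comm} and Step 2, $c(x)$ is fixed by $\tilde z$ for all $z\in X_\alpha$. Lemma~\ref{fixed} gives $\pair{\mu}{\alpha}\ge0$.

If $\pair{\beta}{\alpha}=0$, the same applies to $-\alpha$, so $\pair{\mu}{\alpha}=0$. If $\pair{\beta}{\alpha}=1$, then $\pair{\mu}{\alpha}$ is odd by (P), so it equals $1$. Thus $\mu-\beta$ is orthogonal to all long roots, and $\mu=\beta$. This contradicts $c(x)_\beta=0$.
\end{proof}

\section{The scheme of adapted tori}\label{scheme}

For an $R_2$-algebra $S$, let $\theta_S$ be the composite of $\theta$ with $G_2(R_2)\to G_2(S)$.

\begin{lem}\label{unique}
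At most one $\lambda$ is adapted to $\theta_S$, even if the test family is allowed to vary.
\end{lem}
\begin{proof}
Let $\lambda$ be adapted and let $\alpha$ be a long root. In the grading defined by $\lambda$ and $\alpha$, the regularity of $\theta_S(b_\alpha)$ gives
$$
\g^1=\bigl(\theta_S(b_\alpha)-1\bigr)\bigl(\theta_S(h^{(1)}_\alpha)-1\bigr)\g .
$$
So $\g^1$ does not depend on $\lambda$. Using $-\alpha$, we see that neither does $\g^{-1}$. Over any $S$-algebra, $\lambda(\alpha^\vee(t))$ acts on $\g^{\pm1}$ as $t^{\pm1}$, and by Lemma~\ref{derived} this determines it. The cocharacters $\alpha^\vee$ with $\alpha$ long span a sublattice of finite index, so they generate $T$ as an fppf sheaf.
\end{proof}

\begin{prop}\label{torus}
There is a torus of type $u$ in $G_2$ over $R_2$, with root subgroups $U^{(2)}_\beta$ and root spaces $\g^{(2)}_\beta$, such that for every $\beta\in\Phi$ the group $\theta(U^{(1)}_\beta(R_1))$ lies in $U^{(2)}_\beta(R_2)$ and its logarithms span $\g^{(2)}_\beta$.
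\end{prop}
\begin{proof}
Fix a test family $X$, and let $F(S)$ be the set of all $\lambda$ adapted to $\theta_S$. The functor $\underline{\Hom}(T,G_2)$ of homomorphisms of group schemes is a smooth $R_2$-scheme \cite[Exp.~XI, 4.2]{SGA}. Condition (A1) defines an open subscheme of it. There the finitely many conditions (A2) and (A3) define a closed subscheme of finite presentation, in which (A4) is open. So $F$ is a scheme locally of finite presentation over $R_2$.

Let $I^2=0$. A point of $F(S/I)$ lifts to a homomorphism $\lambda$ over $S$, by smoothness. By Proposition~\ref{lift}, a conjugate of $\lambda$ by an element of $G_2(S,I)$ lies in $F(S)$. Hence $F$ is smooth. By Lemma~\ref{unique}, $F\to\Spec R_2$ is a monomorphism. A flat monomorphism locally of finite presentation is an open immersion \cite[17.9.1]{EGA}, so $F$ is an open subscheme of $\Spec R_2$.

Modulo a maximal ideal, $\theta$ has the form $\Theta\circ\ph_*$, and then $\Theta\circ\up{\ph}{\lambda_1}$ is adapted. So $F$ contains all closed points, and $F=\Spec R_2$. We obtain an adapted torus over $R_2$. By Lemma~\ref{unique} it does not depend on $X$, so (A3) holds for all elements of the root subgroups.
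\end{proof}

\section{The homomorphism of rings}\label{rings}

Fix the torus from Proposition~\ref{torus}. Since $\theta$ maps $U^{(1)}_{2\gamma}(R_1)$ into $U^{(2)}_{2\gamma}(R_2)$, the rule $\tau(\log y)=\log\theta(y)$ defines additive maps $\tau\colon\g^{(1)}_\gamma\to\g^{(2)}_\gamma$. Their images span the targets over $R_2$.

\begin{lem}\label{equivariant}
Let $\beta$ and $\gamma$ be linearly independent roots, $x\in U^{(1)}_\beta(R_1)$ and $v\in\g^{(1)}_\gamma$. Then $\tau(x_{(i)}v)=\theta(x)_{(i)}\tau(v)$ for all $i$. In particular, $\tau[\log x,v]=[\tau(\log x),\tau v]$.
\end{lem}
\begin{proof}
Write $v=\log y$. By (U3), $\up{x}{y}=\prod_k y_k$, where $y_k\in U^{(1)}_{i_k\beta+j_k\gamma}(R_1)$, $i_k\ge0$ and $j_k\ge1$. Let both sides act on $\g^{(1)}$, and keep the terms that shift weights by an element of $\gamma+\Z\beta$. By (U2), the left side gives $x\circ\ad(v)\circ x^{-1}=\ad(xv)$, and the right side gives $\sum_{j_k=1}\ad(\log y_k)$. The map $\ad$ is injective by Lemma~\ref{derived}(2), so
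$$
xv=\sum_{j_k=1}\log y_k .
$$
The same argument applies to the equality $\up{\theta(x)}{\theta(y)}=\prod_k\theta(y_k)$. It gives $\theta(x)\tau(v)=\sum_{j_k=1}\tau(\log y_k)$. Now compare the components of weight $\gamma+i\beta$.
\end{proof}

By Lemma~\ref{extend}, $\tau$ extends to a homomorphism of Lie rings $\tau\colon\e^{(1)}\to\e^{(2)}$. Its image spans $\e^{(2)}$ over $R_2$, by Lemma~\ref{derived}(1).

\begin{prop}\label{ring}
There is a ring homomorphism $\ph\colon R_1\to R_2$ such that $\tau(rv)=\ph(r)\tau(v)$ for all $r\in R_1$ and $v\in\e^{(1)}$.
\end{prop}
\begin{proof}
Fix $r\in R_1$. For $s_k\in R_2$ and $v_k,v\in\e^{(1)}$ we have
$$
\Bigl[\sum s_k\tau(rv_k),\,\tau(v)\Bigr]=\Bigl[\sum s_k\tau(v_k),\,\tau(rv)\Bigr].
$$
The center of $\e^{(2)}$ is zero, so $\sum s_k\tau(v_k)=0$ implies $\sum s_k\tau(rv_k)=0$. Hence $\tau(v)\mapsto\tau(rv)$ extends to an $R_2$-linear endomorphism of $\e^{(2)}$. This endomorphism commutes with every $\ad\tau(v)$, and so with $\ad\e^{(2)}$. By Lemma~\ref{derived}(3) it is multiplication by a unique scalar $\ph(r)$. Uniqueness shows that $\ph$ is a ring homomorphism.
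\end{proof}

\section{The isomorphism of group schemes}\label{isom}

\begin{proof}[Proof of Theorem~\ref{hom}]
Let $S$ be an $R_2$-algebra, viewed as an $R_1$-algebra through $\ph$. By Proposition~\ref{ring}, $\tau$ induces $S$-linear maps
$$
\g^{(1)}_\gamma\otimes_{R_1}S\longrightarrow\g^{(2)}_\gamma\otimes_{R_2}S .
$$
They are surjections between projective modules of the same rank $|\tPhi_\gamma|$, so they are bijective. They preserve the brackets of independent root spaces. By Lemma~\ref{extend}, applied to these maps and to their inverses, they extend to an isomorphism $\tau_S$ between the derived algebras of $\Lie((G_1)_S)$ and $\Lie((G_2)_S)$.

Let $x\in U^{(1)}_\beta(R_1)$ and $s\in S$. We use the same symbols for the images of $x$ and $\theta(x)$ over $S$. By Lemma~\ref{equivariant} and (U2), the homomorphisms of Lie rings
$$
\tau_S\circ(s\cdot x)\qquad\text{and}\qquad(s\cdot\theta(x))\circ\tau_S
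$$
agree on the root spaces of all $\gamma\notin\R\beta$. By Lemma~\ref{derived}(1) they are equal.

By (U1), the elements $s\cdot x$, for all $\beta$, $x$ and $s$, generate $E_1(S)$. Likewise the elements $s\cdot\theta(x)$ generate $E_2(S)$. Both groups act faithfully on the derived algebras, by Lemma~\ref{derived}(2). So conjugation by $\tau_S$ defines an isomorphism
$$
\Theta_S\colon E_1(S)\to E_2(S),\qquad s\cdot x\mapsto s\cdot\theta(x).
$$
The formula on generators shows that it is natural in $S$.

By Lemma~\ref{sheaf}, the fppf sheaves associated with the functors $E_1$ and $E_2$ on $R_2$-algebras are $\up{\ph}{G_1}$ and $G_2$. Therefore the $\Theta_S$ extend to an isomorphism of group schemes $\Theta\colon\up{\ph}{G_1}\to G_2$. Taking $S=R_2$ and $s=1$, we see that $\Theta_{R_2}\circ\ph_*$ agrees with $\theta$ on the root subgroups, and hence on $E_1(R_1)$.
\end{proof}

\section{Item (2) of Theorem~\ref{main}}\label{finale}

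Assume that $\tPhi_1\simeq\tPhi_2$. Then the exception in Proposition~\ref{BT} cannot occur, so the isomorphisms from Lemma~\ref{pairs} are standard. Hence the reduction of $\theta$ modulo every maximal ideal of $R_2$ is standard. Moreover, the residue field of $R_1$ at any maximal ideal is isomorphic to a residue field of $R_2$, so both rings are good. Theorem~\ref{hom} gives $\theta=\Theta_{R_2}\circ\ph_*$ on $E_1(R_1)$. It remains to show that $\ph$ is bijective.

Take a long root $\alpha$ and put $P=\g^{(1)}_\alpha$. This is a projective $R_1$-module of positive constant rank, so it is faithfully flat. By (U1), the map induced by $\ph_*$ on $U^{(1)}_\alpha$ is identified with $P\to P\otimes_{R_1}R_2$.

This map is injective because $\theta$ is. It is also surjective. Indeed, let $y\in U^{(1)}_\alpha(R_2)$. Then $\Theta(y)\in E_2(R_2)$, since the elementary subgroup does not depend on the choice of parabolic subgroups. As $\theta$ is onto, $y=\ph_*(g)$ for some $g\in E_1(R_1)$. The injectivity of $P\to P\otimes_{R_1}R_2$ and faithful flatness show that $\ph$ is injective. Since $U^{(1)}_\alpha$ is closed in $G_1$, it follows that $g\in U^{(1)}_\alpha(R_1)$.

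Thus $\ph$ becomes bijective after tensoring with the faithfully flat module $P$. So $\ph$ is an isomorphism, and Theorem~\ref{main} is proved.

\end{document}
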